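\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\def\R{{\mathbf R}}
\def\sF{{\mathcal F}}
\def\sK{{\mathcal K}}
\def\sW{{\mathcal W}}
\def\GG{{\mathbb G}}
\def\SS{{\mathbb S}}
\def\e{\varepsilon}
\def\f{\varphi}
\def\cut#1{\|#1\|_\square}

\begin{document}

\title[The space of graphons is a Hilbert cube]
{The space of graphons is homeomorphic to the Hilbert cube}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The limits of dense graph sequences, taken with the cut distance,
form a compact metric space $\GG$. We prove that $\GG$ is homeomorphic
to the Hilbert cube. So is the space of limits of $\sF$-free graphs,
for every finite family $\sF$ of non-bipartite graphs. This rests on
a continuous form of the removal lemma: deleting edges yields a
retraction of $\GG$ onto that space. In each of these cubes the
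$\{0,1\}$-valued graphons form a copy of the Hilbert space $l_2$.
\end{abstract}

\maketitle

\section{Introduction}

A {\it graphon} is a symmetric measurable function $W:I^2\to[0,1]$,
where $I=[0,1]$ carries Lebesgue measure. Let $\sW$ be the set of
graphons, identified when they agree almost everywhere.
A {\it relabelling} is a measure-preserving automorphism $\f$ of $I$;
we write $W^\f(x,y)=W(\f x,\f y)$. The {\it cut norm} and the
{\it cut distance} are
$$
\cut U=\sup_{S,S'\subset I}\Bigl|\int_{S\times S'}U\Bigr|,\qquad
\delta(V,W)=\inf_\f\cut{V^\f-W}.
$$
Identifying graphons at distance zero, we get the {\it space of
graphons} $(\GG,\delta)$. The class of $W$ is denoted by $[W]$.
This space is the completion of the set of finite graphs in the
cut distance \cite{LS1, BCLSV}, and Lov\'asz and Szegedy proved that it
is compact \cite{LS2}. Which compactum is it? We shall see that
it is the Hilbert cube $Q=[0,1]^\omega$. In particular, $\GG$ is
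locally contractible and topologically homogeneous, and every
continuous self-map of $\GG$ has a fixed point.

The answer is the same when finitely many subgraphs are forbidden.
The {\it density} of a finite simple graph $F$ in $W$ is
$$
t(F,W)=\int_{I^{V(F)}}\prod_{ij\in E(F)}W(x_i,x_j)\,dx.
$$
It is a continuous function of $[W]$. For a family $\sF$ of graphs,
call $W$ {\it $\sF$-free} if $t(F,W)=0$ for all $F\in\sF$.
The classes of $\sF$-free graphons form a closed set $\GG_\sF\subset\GG$.
Let $\SS_\sF\subset\GG_\sF$ consist of the classes of those which take
only the values $0$ and $1$.
A non-zero graphon contains every bipartite graph with positive
density, so only families of non-bipartite graphs are of interest.
For every finite family of this kind we prove that $\GG_\sF$ is
homeomorphic to $Q$ and $\SS_\sF$ to $l_2$. The removal lemma,
which goes back to Ruzsa and Szemer\'edi \cite{RS}, says that a graph
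with few copies of the members of $\sF$ can be made $\sF$-free by deleting
few edges. We show that for graphons the deletion can be made
continuously and without reference to the labelling.
Our argument does not cover infinite families $\sF$ or limits
of hypergraphs.

Questions of this type were asked by Antonyan for the
Gromov--Hausdorff space, and by Kazukawa, Nakajima and Shioya
for the space of metric measure spaces \cite[Question 5.1]{KNS}.
Ishiki \cite{Ish} recently answered the first of them: the
Gromov--Hausdorff space is homeomorphic to $l_2$. For graphons,
Dole\v zal, Greb\'\i k, Hladk\'y, Rocha and Rozho\v n \cite{DGHRR}
embedded $\GG$ in the hyperspace of a weak$^*$ compact convex set,
and Szegedy \cite{Sz} described convergence in $\GG$ through
eigenvalues and eigenfunctions. We know of no earlier work that
determines the topological type of $\GG$, or shows it to be
locally contractible.

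Our proof resembles the one by which Uspenskij \cite{Usp} proved that the
Urysohn space is homeomorphic to $l_2$. He verifies Toru\'nczyk's
criterion by two devices. Extension problems are solved in an
auxiliary convex set, and the solution is carried back into the space.
Compacta are separated by amalgamating a new piece whose
size at $x$ is a prescribed number $h(x)$. We borrow this second
device to treat $\SS_\sF$. Here the convex set
consists of pairs (measure, kernel) on a Euclidean ball, and the
new piece is a small bipartite component.

The pairs are defined only up to a rotation. We deal with this as
Ishiki does in \cite{Ish}, by combining a spectral truncation with the
theorems of Antonyan and Hanner quoted below. Spectral truncation
of graphons is studied in \cite{Sz}. By itself it does not keep
the values in $[0,1]$, and it does not preserve $\sF$-freeness.
We therefore use it only to build a Markov operator, which smooths
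both the graphon and the fractional covers of its forbidden subgraphs.
These covers are then rounded at a threshold, as is usual for set
covering problems \cite{Hoch}.

We use the following facts about graphons; see
\cite[Chapters 8 and 13]{Lov} and \cite{Jan}. For a symmetric
kernel $U\in L^2(I^2)$ let $T_U$ be the corresponding compact
self-adjoint operator on $L^2(I)$. If $|U|\le1$, then
\begin{equation}\label{op}
\cut U\le\|T_U\|\le(4\cut U)^{1/4}.
\end{equation}
If $|U_n|\le1$ and $\cut{U_n}\to0$, then
\begin{equation}\label{mult}
\cut{U_nZ}\to0\quad\text{for every }Z\in L^1(I^2),
\end{equation}
as one sees by approximating $Z$ by step functions.
A graphon on any standard probability space defines a point of $\GG$:
pull it back along a measure-preserving map from $I$, the choice of which
does not matter. For two graphons on the same space,
$\delta$ is at most the cut norm of the difference.
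Finally, if $[W_n]\to[W]$, then $\cut{W_n^{\f_n}-W}\to0$ for suitable
relabellings $\f_n$. Hence a map from $\sW$ to a metric space which is
continuous in the cut norm and invariant under relabellings
{\it descends} to a continuous map on $\GG$. The same is true of maps
that depend on an additional real parameter.

All spaces below are separable and metrizable. As usual, AR and ANR
stand for absolute retract and absolute neighbourhood retract;
a contractible ANR is an AR. Hanner's theorem \cite{Han} says that a
compact metric space $X$ is an ANR provided that for every $\e>0$
there are an ANR $Y$ and maps $X\to Y\to X$ whose composition is joined
to the identity by a homotopy with tracks of diameter at most $\e$.
Antonyan's theorem \cite[Theorem 8]{Ant} says that if a compact
metrizable group $G$ acts on $A$, and $A$ is an equivariant
absolute retract, then the orbit space $A/G$ is an AR. The last
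tool is the following pair of characterizations \cite{T1, T2, T3}.

\begin{thm}[{\bf Toru\'nczyk's Criteria}]\label{tor}
Let a separable metric space $(X,d)$ be an AR.
\begin{enumerate}
\item[(i)] Suppose that $X$ is compact and that for every $\e>0$ there are
two maps $X\to X$ which are $\e$-close to the identity and have disjoint
images. Then $X$ is homeomorphic to $Q$.
\item[(ii)] Suppose that $X$ is completely metrizable and that for
all compact sets $K_1,K_2,\ldots\subset X$ and every continuous
$h:X\to(0,1]$ there are maps $f_n:K_n\to X$ such that
$d(x,f_n(x))\le h(x)$ on $K_n$ and the sets $f_n(K_n)$ are pairwise
disjoint and form a locally finite family. Then $X$ is
homeomorphic to $l_2$.
\end{enumerate}
\end{thm}

Section 2 applies the first criterion to $\GG_\sF$ and the second
to $\SS_\sF$.

\section{Proof of the main theorem}

\begin{thm}[Main Theorem]
Let $\sF$ be a finite, possibly empty, family of non-bipartite graphs.
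\begin{enumerate}
\item There is a map $r:\sW\to\sW$ such that $r(W)\le W$ for all $W$ and
$[W]\mapsto[r(W)]$ is a retraction of $\GG$ onto $\GG_\sF$.
\item The space $\GG_\sF$ is homeomorphic to the Hilbert cube.
In particular, so is $\GG$.
\item The space $\SS_\sF$ is homeomorphic to $l_2$.
\end{enumerate}
\end{thm}

\begin{proof}
Call a map $R:\sW\to L^2(I^2)$ {\it regular} if $R(W^\f)=R(W)^\f$ for all
relabellings $\f$, and $R$ is continuous from the cut norm to the
$L^2$-norm. On $\sW$ the $L^1$- and $L^2$-norms give the same topology.
A {\it Markov kernel} is a bounded symmetric function $m\ge0$ on $I^2$
with $\int m(x,y)\,dy=1$ for all $x$. For a symmetric kernel $U$ put
$$
(m*U)(x,y)=\iint m(x,x')\,U(x',y')\,m(y',y)\,dx'dy'.
$$
This is the kernel of $T_mT_UT_m$, and it is a graphon if $U$ is.

\smallskip
(a) {\it Smoothing.} Let $\e>0$. We construct Markov kernels $m_W$,
$W\in\sW$, such that the maps $W\mapsto m_W$ and $W\mapsto W'=m_W*W$ are
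regular and
\begin{equation}\label{smooth}
\cut{W-W'}\le\e\quad\text{for all }W\in\sW.
\end{equation}

Let $\alpha=\e/4$ and $\psi(t)=\max(|t|-\alpha,0)$. Fix an integer
$N\ge\alpha^{-2}$. Let $D$ be the closed unit ball of $\R^N$,
and let $G=O(N)$. Given $W$, write $T=T_W$. The squares of the
eigenvalues of $T$ add up to at most $1$. So we can choose
orthonormal eigenfunctions $e_1,\dots,e_N$, with eigenvalues
$\lambda_1,\dots,\lambda_N$, whose span contains the range of $\psi(T)$.

To a square integrable $u=(u_1,\dots,u_N):I\to\R^N$ we associate
the operator $L:\R^N\to L^2(I)$ sending the $i$th basis vector to $u_i$.
Call $u$ a {\it frame} of $W$ if $LL^*=\psi(T)^2$. The functions
$u_i=\psi(T)e_i=\psi(\lambda_i)e_i$ form a frame, which we call
{\it standard}. By Bessel's inequality it satisfies
$$
|u(x)|^2\le\sum_i\lambda_i^2e_i(x)^2\le\int W(x,y)^2\,dy\le1
$$
almost everywhere. Any two frames differ by an element of $G$. Indeed, if
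$LL^*=L_1L_1^*$, then $L^*f\mapsto L_1^*f$ is a linear isometry between
subspaces of $\R^N$, and it extends to an orthogonal map. We may thus
regard all frames as maps $I\to D$.

Choose a continuous function $k>0$ on $D\times D$ such that
$k(ga,gz)=k(a,z)$ for $g\in G$ and, for all $a\in D$,
$$
\int_Dk(a,z)\,dz=1,\qquad\int_D|z-a|^2k(a,z)\,dz\le\alpha^2.
$$
For example, take $k=(1-\theta)k_0+\theta/\mathrm{vol}\,D$, where $\theta>0$
is small and $k_0(a,\cdot)$ is the probability density on $D$ proportional
to $\max(\theta-|z-a|,0)$. For a frame $u$ of $W$ put
$$
k_z(x)=k(u(x),z),\quad p(z)=\int_Ik_z(x)\,dx,\quad
m_W(x,y)=\int_D\frac{k_z(x)k_z(y)}{p(z)}\,dz.
$$
Then $p\ge\min k>0$, and $m_W$ is a Markov kernel. It does not depend on
the frame, because $k$ and $dz$ are $G$-invariant. Since $u\circ\f$ is a frame of
$W^\f$, we have $m_{W^\f}=(m_W)^\f$.

Let us prove (\ref{smooth}). Write $M=T_{m_W}$, take for $u$ the standard
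frame, and let $(X,Z)$ be a random point of $I\times D$ with
density $k_z(x)$. For $f\in L^2(I)$ we have
$\langle Mf,f\rangle=\mathbf E\bigl(\mathbf E[f(X)\mid Z]^2\bigr)$.
Hence $0\le M\le1$, and
\begin{align*}
\|(1-M)u_i\|^2\le\langle(1-M)u_i,u_i\rangle
&=\mathbf E\bigl(u_i(X)-\mathbf E[u_i(X)\mid Z]\bigr)^2\\
&\le\mathbf E\bigl(u_i(X)-Z_i\bigr)^2.
\end{align*}
The sum of the last terms over $i$ is at most $\alpha^2$. Therefore
$(1-M)\psi(T)$ has Hilbert--Schmidt norm at most $\alpha$.
As $\|\,|T|-\psi(T)\|\le\alpha$, we get
$\|(1-M)T\|=\|(1-M)|T|\,\|\le2\alpha$. The adjoint $T(1-M)$ has the same
norm. Now $T-MTM=(1-M)T+MT(1-M)$ has norm at most $4\alpha$, and
(\ref{smooth}) follows from (\ref{op}).

Before proving continuity, note that $W'(x,y)=w(u(x),u(y))$, where
\begin{equation}\label{w}
w(a,b)=\int_D\int_Dk(a,z)k(b,z')\,
\frac{\langle Tk_z,k_{z'}\rangle}{p(z)p(z')}\,dz\,dz'.
\end{equation}
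The fraction lies in $[0,1]$, so $w$ is a continuous symmetric function
$D\times D\to[0,1]$. Let $\nu$ be the image of Lebesgue measure under $u$.
We call $(\nu,w)$ the {\it model} of $W$ in the frame $u$.

Suppose that $\cut{W_n-W}\to0$, and write $T_n=T_{W_n}$. By (\ref{op}),
$T_n\to T$ in norm, and so $\psi(T_n)\to\psi(T)$ in norm. Let
$u^n=(\psi(T_n)e^n_i)_{i\le N}$ be standard frames of $W_n$.
Pass to a subsequence along which each $e_i^n$ converges weakly. Since
$\psi(T)$ is compact, $u^n$ converges in $L^2$ to some $u$. Passing to
the limit in $L_nL_n^*=\psi(T_n)^2$, we see that $u$ is a frame of $W$.
As $k$ is uniformly continuous, $k_z^n\to k_z$ in $L^2(I)$
uniformly in $z$, and $p_n\to p$ uniformly. It follows that
\begin{equation}\label{conv}
\nu_n\to\nu\text{ weakly},\qquad w_n\to w\text{ uniformly},
\end{equation}
and that $m_{W_n}\to m_W$ and $W_n'\to W'$ in $L^2$. Every subsequence of
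$(W_n)$ has a further subsequence of this kind, so both maps are regular.

\smallskip
(b) {\it The space $\GG$ is an AR.} Fix $\e$ and keep the notation of (a).
Let $A$ be the product of the space of probability measures on $D$,
with the weak topology, and the space of continuous symmetric functions
$D\times D\to[0,1]$, with the uniform metric. This is a metrizable convex set in
a locally convex space, and $G$ acts on it continuously by affine maps.

The space $A$ is an equivariant absolute retract. Indeed, an equivariant
map into $A$ from a closed invariant subset of a metrizable $G$-space
has a continuous extension $f$, by Dugundji's theorem.
The Haar average $x\mapsto\int_Gg^{-1}f(gx)\,dg$ is then a continuous equivariant
extension with values in $A$. By Antonyan's theorem, $Y=A/G$ is an AR.

Assign to $W$ the orbit of its model. This orbit does not depend on the
frame and is unchanged by relabellings. By (\ref{conv}) it is continuous in
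the cut norm. So we obtain a map $\Phi:\GG\to Y$.

In the other direction, a pair $(\nu,w)\in A$ is a graphon $w$ on the
probability space $(D,\nu)$, and thus defines a point of $\GG$.
This point depends only on the orbit of the pair. It also depends on the pair
continuously. If $(\nu_n,w_n)\to(\nu,w)$, Skorokhod's representation
theorem gives maps $\xi_n,\xi:I\to D$ with distributions $\nu_n,\nu$
such that $\xi_n\to\xi$ almost everywhere. Then
$w_n(\xi_n(x),\xi_n(y))\to w(\xi(x),\xi(y))$ in $L^1(I^2)$.
So we obtain a map $\Psi:Y\to\GG$, and $\Psi\Phi[W]=[W']$ by (\ref{w}).

The map $(W,s)\mapsto[(1-s)W+sW']$ descends to a homotopy from the identity
of $\GG$ to $\Psi\Phi$. By (\ref{smooth}) its tracks have diameter at
most $\e$. Hanner's theorem shows that $\GG$ is an ANR. It is contracted by
$([W],s)\mapsto[sW]$, so it is an AR.

\smallskip
(c) {\it The retraction.} Let $d(W)$ be the distance from $[W]$ to
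$\GG_\sF$. We construct a map $r:\sW\to\sW$ which commutes with
relabellings and has the following properties:
\begin{enumerate}
\item[(r1)] $r(W)$ is $\sF$-free, $r(W)\le W$, and $r(W)=W$ if $d(W)=0$;
\item[(r2)] $\omega(t)=\sup\{\|W-r(W)\|_1:d(W)\le t\}$ tends to $0$ as $t\to0$;
\item[(r3)] $r$ is continuous when both copies of $\sW$ carry the cut norm,
and also when both carry the $L^1$-norm.
\end{enumerate}
If $\sF$ is empty, take the identity. Otherwise let $q$ be the largest
number of edges of a member of $\sF$. Let $\sK$ be the set of
{\it fractional covers}, that is, of graphons $\gamma$ such that for
every $F\in\sF$
\begin{equation}\label{cover}
\sum_{ij\in E(F)}\gamma(x_i,x_j)\ge1\quad\text{for almost all }x\in I^{V(F)}.
\end{equation}
The set $\sK$ is non-empty, convex, closed in $L^2$ and invariant under
relabellings. If $\gamma\in\sK$ and $m$ is a Markov kernel, then
$m*\gamma\in\sK$. To see this, integrate (\ref{cover}), written at a point $y$, against the
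probability density $\prod_im(x_i,y_i)$.

Put $c(V)=\inf\{\int V\gamma:\gamma\in\sK\}$. We claim that
$c(V_n)\to0$ whenever $d(V_n)\to0$. This is the familiar compactness
argument for the removal lemma (compare \cite[Chapter 11]{Lov}).
After passing to a subsequence and relabelling, we may assume that
$\cut{V_n-V}\to0$, where $V$ is $\sF$-free. The indicator $\gamma$ of
$\{V=0\}$ belongs to $\sK$. By (\ref{mult}),
$c(V_n)\le\int V_n\gamma\to\int V\gamma=0$, which proves the claim.

Let $\beta>0$. By the claim there is $\eta>0$ such that $c(V)<\beta$
whenever $d(V)<2\eta$. For $V\in\sW$ let $\gamma(V)$ be the point of $\sK$
nearest to $-V/(2\beta)$ in $L^2$. The map $\gamma$ is Lipschitz for the
$L^2$-norm and commutes with relabellings. Since $\gamma(V)$ minimizes
$\int V\gamma+\beta\int\gamma^2$ over $\sK$, we have
$\int V\gamma(V)\le c(V)+\beta$. Apply (a) with $\e=\eta$ and set
$$
\Gamma(W)=m_W*\gamma(W'),\qquad\chi(W)=\max(1-q\,\Gamma(W),0).
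$$
Both maps are regular. Indeed, Markov kernels define contractions of
$L^2(I)$, and so
$\|m*\gamma-m_1*\gamma_1\|_2\le2\|m-m_1\|_2+\|\gamma-\gamma_1\|_2$
for graphons $\gamma,\gamma_1$.

As $\Gamma(W)\in\sK$, for every $F\in\sF$ and almost every $x\in I^{V(F)}$
there is an edge $ij$ with $\Gamma(W)(x_i,x_j)\ge1/q$. Hence the graphon
$\chi(W)$ is $\sF$-free, for {\it every} $W$. If $d(W)<\eta$, then
$d(W')<2\eta$, and the symmetry of $m_W$ gives
$$
\int W(1-\chi(W))\le q\int W\,\Gamma(W)=q\int W'\gamma(W')<2q\beta.
$$

Letting $\beta$ vary, we obtain numbers $\eta_1>\eta_2>\cdots$ tending to $0$
and regular maps $\chi_1,\chi_2,\dots$, whose values are $\sF$-free graphons,
such that
\begin{equation}\label{del}
\int W(1-\chi_j(W))<2^{-j}\quad\text{whenever }d(W)<\eta_j.
\end{equation}
Choose continuous functions $\zeta_j:(0,\infty)\to[0,1]$ as follows.
The function $\zeta_1$ equals $1$ on $[\eta_3,\infty)$ and $0$ on
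$(0,\eta_4]$. For $j\ge2$, the function $\zeta_j$ equals $1$ on
$[\eta_{j+2},\eta_{j+1}]$ and $0$ outside $(\eta_{j+3},\eta_j)$.
Put $r(W)=W$ if $d(W)=0$, and otherwise
$$
r(W)=W\cdot P(W),\qquad
P(W)=\prod_j\bigl(1-\zeta_j(d(W))\,(1-\chi_j(W))\bigr).
$$
On the open set $\{d>0\}$ the product is locally finite, so $P$ is continuous
there from the cut norm to the $L^1$-norm.

If $d(W)>0$, then $\zeta_j(d(W))=1$ for some $j$, whence $r(W)\le\chi_j(W)$.
This gives (r1). If $0<d(W)\le\eta_{n+3}$, where $n\ge1$, then every $j$ with
$\zeta_j(d(W))\ne0$ satisfies $j>n$ and $d(W)<\eta_j$.
By (\ref{del}) and the inequality $1-\prod(1-a_j)\le\sum a_j$
for $a_j\in[0,1]$, we have $\|W-r(W)\|_1\le2^{-n}$.
This gives (r2), and with it (r3) at the points where $d=0$.
At the other points (r3) follows from the identity
$$
r(W_n)-r(W)=W_n\bigl(P(W_n)-P(W)\bigr)+(W_n-W)P(W)
$$
and from (\ref{mult}).

Thus $r$ descends to a retraction $\GG\to\GG_\sF$. Assertion (1) is proved,
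and by (b) the compact space $\GG_\sF$ is an AR.

\smallskip
(d) {\it Pushing into $\SS_\sF$.} Let $v(W)=\int W(1-W)$.
By (\ref{mult}), convergence of graphons in the cut norm implies weak
convergence in $L^2$, so $v$ is upper semicontinuous in the cut norm. It is
also invariant under relabellings. Hence $v(V)\le v(W)$ whenever
$\delta(V,W)=0$, and by symmetry equality holds. Therefore $v$ is an upper
semicontinuous function on $\GG$. Its zero set in $\GG_\sF$ is $\SS_\sF$,
which is thus a $G_\delta$-set.

We construct a homotopy $H_t:\GG_\sF\to\GG_\sF$, $0\le t\le1$, such that
$H_0$ is the identity and $H_t(\GG_\sF)\subset\SS_\sF$ for $t>0$.
For $t=1/j$ let $\sigma_t(W)$ be the graphon $W'$ given by (a) for
$\e=1/(j+1)$, and interpolate linearly between consecutive values of $t$.
Then $\cut{W-\sigma_t(W)}\le t$, and $\sigma_t(W)\in L^1$ depends
continuously on $t\in(0,1]$ and on $W$ in the cut norm.

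For $V\in\sW$ and $t>0$ define a graphon $\rho_t(V)$ on the probability
space $I\times I$ by
$$
\rho_t(V)\bigl((x,a),(y,b)\bigr)=
\begin{cases}1&\text{if }\{ab/t\}<V(x,y),\\0&\text{otherwise,}\end{cases}
$$
where the braces denote the fractional part. It vanishes wherever $V(x,y)=0$,
so it is $\sF$-free if $V$ is. For almost all $(x,a,y,b)$ the number
$\{ab/t\}$ differs from $0$ and from $V(x,y)$. By dominated convergence
along subsequences, $\rho_t(V)\in L^1$ depends continuously on $t>0$ and
on $V\in L^1$.

We claim that $\delta(\rho_t(V),V)\le2\sqrt t$. For measurable
$S,S'\subset I$ and an integer $n\ne0$, the Cauchy--Schwarz inequality and
Plancherel's theorem give
$$
\Bigl|\int_{S\times S'}e^{2\pi inab/t}\,da\,db\Bigr|\le(t/|n|)^{1/2}.
$$
For $\lambda\in[0,1]$, the function $\mathbf 1_{[0,\lambda)}-\lambda$ on
the circle has mean zero. Its $n$th Fourier coefficient has modulus at most
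$1/(\pi|n|)$, and its Fourier series converges to it boundedly off the jumps. Hence
$$
\Bigl|\int_{S\times S'}\bigl(\mathbf 1_{[0,\lambda)}(\{ab/t\})-\lambda\bigr)
\,da\,db\Bigr|\le\frac{\sqrt t}\pi\sum_{n\ne0}|n|^{-3/2}\le2\sqrt t.
$$
Given two subsets of $I\times I$, apply this to their sections over $x$
and $y$, with $\lambda=V(x,y)$, and integrate over $x$ and $y$. This proves the claim.

For an $\sF$-free $W$ and $t>0$ put
$$
H_t[W]=\bigl[\rho_t\bigl(r(\sigma_t(W))\bigr)\bigr].
$$
The right-hand side is invariant under relabellings of $W$. By (r3) it is
continuous in $(W,t)$. So $H_t$ is well defined, is jointly continuous for $t>0$,
and takes values in $\SS_\sF$. Since $d(\sigma_t(W))\le t$, the map $H_t$
moves points by at most
$$
\tau(t)=t+\omega(t)+2\sqrt t.
$$
By (r2), $\tau(t)\to0$, so the homotopy is continuous at $t=0$ as well.

\smallskip
(e) {\it Pushing off $\SS_\sF$.} Let $B(x,y)=1/2$ if exactly one of
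$x,y$ is less than $1/2$, and $B(x,y)=0$ otherwise. For $W\in\sW$ and
$s\in[0,1]$ define a graphon $W_s$ on $I\times I$. Its value at
$((x,a),(y,b))$ is $W(x,y)$ if $a,b\ge s$, it is $B(x,y)$ if $a,b<s$,
and it is $0$ in the remaining cases. Thus $W_s$ is the disjoint union of a
copy of $W$ of weight $1-s$ and a copy of $B$ of weight $s$.
It is continuous in $(W,s)$ for the cut norm, and its class is unchanged
when $W$ is relabelled. Moreover,
$$
\delta(W_s,W)\le2s,\qquad v(W_s)\ge s^2/8.
$$

If $W$ is $\sF$-free, then so is $W_s$. For $W=0$ this holds because $W_s$
is then bipartite. Let $W\ne0$ and $F\in\sF$. Density is multiplicative over
connected components, so $t(C,W)=0$ for some component $C$ of $F$.
This $C$ is not bipartite, since
$t(K_{i,j},W)\ge(\int W)^{ij}>0$ by H\"older's inequality.
Hence $t(C,B)=0$. As $C$ is connected, $t(C,W_s)=0$, and so $t(F,W_s)=0$.

We thus get a homotopy $J_s[W]=[W_s]$ of $\GG_\sF$ such that $J_0$ is the
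identity, $J_s$ moves points by at most $2s$, and
$J_s(\GG_\sF)\cap\SS_\sF=\emptyset$ for $s>0$. For small $t>0$ the maps $H_t$
and $J_t$ are as close to the identity as we please, and their images are
disjoint. Assertion (2) now follows from Theorem \ref{tor}(i).

\smallskip
(f) {\it The space $\SS_\sF$.} Being a $G_\delta$-set in a compactum,
$\SS_\sF$ is separable and completely metrizable. It is also an AR.
Indeed, a map into $\SS_\sF$ from a closed subset $C$ of a metric space $X$ has an
extension $f:X\to\GG_\sF$. The map $x\mapsto H_{t(x)}(f(x))$, where
$t(x)=\min(1,\mathrm{dist}(x,C))$, is then an extension with values in $\SS_\sF$.

It remains to verify the approximation property in Theorem \ref{tor}(ii).
Here we follow \cite{Usp}. Let $K_1,K_2,\dots$ be non-empty compact subsets of
$\SS_\sF$, and let $h:\SS_\sF\to(0,1]$ be continuous. Put
$g(x)=J_{h(x)/4}(x)$. Then $\delta(x,g(x))\le h(x)/2$, and the compact sets
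$g(K_n)$ do not meet $\SS_\sF$. We define maps
$f_n=H_{t_n}\circ g:K_n\to\SS_\sF$ inductively, choosing $t_n>0$ so that
$\tau(t_n)$ is smaller than each of the positive numbers
$$
\frac1n,\qquad\frac12\min_{K_n}h,\qquad
\mathrm{dist}\bigl(g(K_n),f_i(K_i)\bigr)\quad(i<n).
$$
Then $\delta(x,f_n(x))\le h(x)$ on $K_n$, and the sets $f_n(K_n)$ are
pairwise disjoint.

Suppose that their family is not locally finite at some $y\in\SS_\sF$.
Then $f_n(x_n)\to y$ for some $x_n\in K_n$, with $n$ running over an
infinite set of indices. Since $\tau(t_n)\to0$, also $g(x_n)\to y$.
By compactness we may assume that $x_n\to x\in\GG_\sF$ and
$h(x_n)/4\to s$. Then $y=J_s(x)$. As $y\in\SS_\sF$, we must have $s=0$,
and hence $x=y$. Thus $x_n\to y$ in $\SS_\sF$, so $h(y)=\lim h(x_n)=0$,
which is impossible. This proves assertion (3).
\end{proof}

\end{document}
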